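\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\frakp}{\mathfrak{p}}
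\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Db}{\mathrm{D}^b_{\mathrm{fg}}}
\newcommand{\ulam}{\underline{\lambda}}

\title[Optimal bounds for parabolic-equivariant modules]{Optimal bounds for the local cohomology and injective dimension of parabolic-equivariant modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that the local cohomology of a finitely generated parabolic-equivariant module over $\Sym(\C^\infty)$ is finitely generated and eventually zero. We determine the exact vanishing range, and the largest possible regularity of each local cohomology module, in terms of the degrees $g<r$ of the generators and relations. We also extend Yu's theorem to $\FI(n)$-modules over any commutative noetherian ring. In characteristic zero, we classify the indecomposable injectives and show that every finitely generated module has a resolution by finitely generated injectives of length at most $g+r-1$. This length is optimal for every flag length $n\geq 2$.
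\end{abstract}

\maketitle

\section{Introduction}

Finiteness theorems in representation stability tend to come in two stages. One first shows that some invariant of a finitely generated module is finite, and later bounds it in terms of a presentation. For $\FI$-modules \cite{CEF}, the first stage includes the work of Sam--Snowden \cite{SS1}, and the second that of Church--Ellenberg \cite{CE} and Li--Ramos \cite{LR}. Explicit stable ranges in applications come from the second stage.

Yu \cite{Yu} carried out the first stage for modules over the infinite variable polynomial ring that are equivariant for a parabolic subgroup of the infinite general linear group. This paper carries out the second. The bounds we find are the best possible, and they do not grow with the length of the flag. They also lead to finite injective resolutions in the whole module category, where \cite{Yu} obtains them in certain subquotient categories.

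\subsection{Main results}

Let $0=\bfV_0\subset\cdots\subset\bfV_n=\bfV=\C^\infty$ be a flag with infinite-dimensional graded pieces, let $\P\subset\GL(\bfV)$ be its stabilizer, and put $\bfA=\Sym(\bfV)$. An $\bfA$-module is understood to carry a compatible polynomial action of $\P$. Let $\frakp_d$ be the ideal generated by $\bfV_{n-d}$, let $A_d=\bfA/\frakp_d$, and write $H^i_d$ for local cohomology with respect to $\frakp_d$. Yu proves the following \cite[Theorems 1.2, 1.3 and 6.5]{Yu}.
\begin{itemize}
\item In the category of $A_d$-modules modulo torsion, finitely generated objects have finite length and finite injective dimension.
\item If $M$ is a finitely generated $\bfA$-module, then $H^i_d(M)$ is finitely generated, and it is zero for $i\gg0$.
\item $\bfA$-modules are equivalent to complex representations of the category $\FI(n)$ of weighted finite sets.
\end{itemize}

The last description makes sense over any commutative ring $k$, and we adopt it. Let $t_p(M)$ be the top degree of the $p$th Koszul homology of $M$, which over $\C$ is $\Tor_p^{\bfA}(M,\C)$. The \emph{regularity} of $M$ is $\reg M=\sup_{p\geq0}(t_p(M)-p)$. For integers $g<r$, we say that $M$ has \emph{type} $(g,r)$ if $t_0(M)\leq g$ and $t_1(M)\leq r$. That is, $M$ is generated in degrees $\leq g$ and related in degrees $\leq r$. Nothing is lost by assuming $g<r$ (Remark~\ref{rmk:small r}).

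\begin{theorem}\label{thm:bounds}
Let $k$ be a commutative ring, let $0\leq g<r$ and $0\leq d<n$, and let $M$ be an $\FI(n)$-module over $k$ of type $(g,r)$.
\begin{enumerate}
\item We have $\reg M\leq g+r-1$.
\item We have $H^i_d(M)=0$ for $i>g$, and $\reg H^i_d(M)\leq g+r-1-2i$ for all $i$.
\item If $i\geq1$, then $\reg H^i_{n-1}(M)\leq 2g-2i$.
\item If $k$ is noetherian and $M$ is finitely generated, then so is each $H^i_d(M)$.
\end{enumerate}
\end{theorem}

The derived saturation modules of \cite{Yu} satisfy $\mathrm{R}^i\Sigma_{>d}(M)=H^{i+1}_d(M)$ for $i\geq1$, so they are bounded as well. The next theorem gives the exact answer over $\C$ for every value of the parameters. In particular, $H^g_d(M)$ can be nonzero.

\begin{theorem}\label{thm:optimal}
Let $0\leq i\leq g<r$ and $0\leq d<n$. The maximum of $\reg H^i_d(M)$ over all finitely generated $\bfA$-modules $M$ of type $(g,r)$ is
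\[
\begin{cases}
g+r-1-2i&\text{if $i=0$ or $d\leq n-2$,}\\
2g-2i&\text{if $i\geq1$, $d=n-1$ and $n\geq2$,}\\
g-i-1+\min\left(\lfloor g/i\rfloor,\lfloor r/(i+1)\rfloor\right)&\text{if $i\geq1$ and $n=1$.}
\end{cases}
\]
The maximum of $\reg M$ is $g+r-1$.
\end{theorem}

We do not determine these maxima over a field of positive characteristic.

Over $\C$, the modules $A_d\otimes W$ generate the bounded derived category $\Db$ of finitely generated modules \cite[Corollary 5.11]{Yu}. We extend this to other rings, and show that regularity measures exactly which generators a given complex needs.

\begin{theorem}\label{thm:structure}
Let $k$ be noetherian and let $\rho$ be an integer. An object $X$ of $\Db$ has $\reg X\leq\rho$ if and only if it is a finite iterated extension of objects $(A_d\otimes W)[p]$, where $0\leq d\leq n$ and $W$ is finitely generated and concentrated in a single degree $\leq\rho+p$.
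\end{theorem}

From this we deduce our main result on injectives. In characteristic zero, the simple modules $L_{\ulam}$ are indexed by $n$-tuples of partitions.

\begin{theorem}\label{thm:inj}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item Every finitely generated $\FI(n)$-module $M\neq0$ has a resolution by finitely generated injective modules of length at most $\reg M$.
\item The injective envelopes $E_{d,\ulam}$ of the modules $A_d\otimes L_{\ulam}$, for $0\leq d\leq n$, form a complete and irredundant list of the indecomposable injectives.
\item If $n\geq2$ and $0\leq g<r$, the maximum injective dimension of a finitely generated module of type $(g,r)$ is exactly $g+r-1$.
\end{enumerate}
\end{theorem}

Finally, we treat the graded pieces of the support filtration, which the generic categories of \cite{Yu} approximate. They are locally of finite length over every field, and in characteristic zero their finite length objects have finite injective dimension (Proposition~\ref{prop:pieces}).

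\subsection{Relation to other work}

\subsubsection{$\FI$-modules}
For $n=1$, Theorem~\ref{thm:bounds}(1) and its sharpness are due to Church--Ellenberg \cite{CE}, and the rest of Theorem~\ref{thm:bounds} goes back to Li \cite{Li} and Li--Ramos \cite{LR}. Also for $n=1$, the classification of injectives and the finiteness of injective dimension are in \cite{SS1}, and Theorem~\ref{thm:structure} is a derived relative of the regularity formula of Nagpal--Sam--Snowden \cite{NSS}. The third case of Theorem~\ref{thm:optimal} improves the bound $2g-2i$ of \cite{Li,LR} over $\C$, and to our knowledge it is new.

We borrow several techniques from this literature. The induction in \S\ref{sec:reg} adapts the arguments of Li \cite{Li}, Church \cite{Ch} and Gan \cite{Gan}. The complex in \S\ref{sec:lc} is modeled on that of Nagpal \cite{Na} and \cite{LR}. Gan--Li \cite{GL1} used a right adjoint functor to produce injectives, as we do in \S\ref{sec:inj} with a different functor.

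\subsubsection{Equivariance for the Levi subgroup}
Replacing $\P$ by its Levi subgroup replaces $\FI(n)$ by the product category $\FI^n$. Restriction to $\FI^n$ does not change Koszul homology. Hence the finiteness of $\reg M$ follows from Gan--Li \cite{GL2}, and a bound depending on $n$ follows from Gan--Ta \cite{GT}. For $\FI^n$ this dependence is unavoidable: the quotient of $\bfA$ by the $r$th powers of the $n$ ideals generated by the blocks of variables has type $(0,r)$ and regularity $n(r-1)$. Injective $\FI^n$-modules were classified by Zeng \cite{Ze}.

\subsubsection{Other equivariant algebras}
The decomposition of the derived category by support comes from Sam--Snowden \cite{SS2} and \cite{Yu}. Nagpal--Snowden--Yu \cite{NSY} have since carried out a similar analysis for symmetric modules over nilpotent quotients of the infinite polynomial ring. There, even the generic categories contain objects of infinite injective dimension.

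\subsection{Outline}
After setting up notation in \S\ref{sec:prelim}, we prove Theorem~\ref{thm:bounds} in \S\ref{sec:reg} and \S\ref{sec:lc}. Theorem~\ref{thm:structure} is proved in \S\ref{sec:derived}, and the first two parts of Theorem~\ref{thm:inj} in \S\ref{sec:inj}. All optimality statements are proved in \S\ref{sec:opt}.

\subsection{Notation and conventions}
The ring $k$ is commutative, and arbitrary unless we say otherwise. Complexes other than resolutions are bounded, and $H_p=H^{-p}$. The following symbols recur:
\begin{align*}
[a]_j\textbf{ : }&\text{the weighted set with $a$ elements, all of weight $j$}\\
S_{\leq d},S_{>d}\textbf{ : }&\text{the elements of $S$ of weight $\leq d$, respectively $>d$}\\
\Sh_j,\ \iota_j,\ \partial_j\textbf{ : }&\text{the shift in weight $j$, the natural map to it, and the cone of that map}\\
\Gamma_d,\ H^i_d\textbf{ : }&\text{the $d$-torsion functor and its right derived functors}
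\end{align*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules}
An object of $\FI(n)$ is a finite set $S$ with a weight function $w\colon S\to\{1,\ldots,n\}$. A morphism is an injection $f$ with $w(f(s))\geq w(s)$ for all $s$. Subsets carry the induced weights. A \emph{module} is a functor from $\FI(n)$ to $k$-modules, and its \emph{degree $m$ part} consists of its values on sets of size $m$. The modules $P_S=k[\Hom(S,-)]$ are projective generators.

The weight-preserving injections form a subcategory $\FI^n$, on which $P_S$ restricts to a finite sum of principal projectives. If $k$ is noetherian, finitely generated $\FI^n$-modules are noetherian \cite{LY}, and hence so are finitely generated $\FI(n)$-modules.

For a module $W$ concentrated in one degree and $0\leq d\leq n$, define
\[(A_d\otimes W)(S)=\bigoplus_{S_{>d}\subset S'\subset S}W(S').\]
A morphism $f\colon S\to T$ maps $W(S')$ to $W(f(S'))$ through $f|_{S'}$ if $T_{>d}\subset f(S')$, and kills $W(S')$ otherwise. This construction is exact in $W$. Note that $P_S=A_n\otimes W$, where $W$ is the degree $|S|$ part of $P_S$.

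\subsection{Shifts and torsion}
For a weighted set $U$, put $(\Sh_UM)(S)=M(S\sqcup U)$, and abbreviate $\Sh_{[1]_j}$ to $\Sh_j$. Inclusions of sets give natural maps $\iota_j^N\colon M\to\Sh_j^NM$ for $N\geq1$. For a complex $X$, let $\partial_{j,N}X$ be the cone of $\iota_j^N$. We omit $N$ when it is $1$. Shifts are exact, and they commute with each other and with these cones.

For $0\leq d<n$, let $\Gamma_dM=\bigcup_N\ker\iota_{d+1}^N$, and let $\Gamma_nM=M$. We call $M$ \emph{$d$-torsion} if $\Gamma_dM=M$. Such modules form a Serre subcategory $\Mod_{\leq d}$. We have $\Gamma_{d-1}\subset\Gamma_d$, since $\iota_{d+1}^N$ factors through $\iota_d^N$.

We call $M$ \emph{$d$-bounded} if $M(S)=0$ whenever $|S_{>d}|$ exceeds some constant. If $M$ is generated in degrees $\leq c$ and killed by $\iota^N_{d+1}$, then
\begin{equation}\label{eq:bounded}
M(S)=0\quad\text{whenever }|S_{>d}|\geq c+N,
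\end{equation}
because every morphism $T\to S$ with $|T|\leq c$ then extends to $T\sqcup[N]_{d+1}$. In particular, finitely generated $d$-torsion modules are $d$-bounded.

\subsection{Koszul homology}
For a complex $X$, let $\cK(X)(S)$ be the total complex of the cube $S'\mapsto X(S')$ on the subsets $S'\subset S$, with $X(S')$ shifted to homological degree $|S\setminus S'|$. For $p\in\mathbf{Z}$, put
\[\Tor_p(X)(S)=H_p(\cK(X)(S)),\qquad t_p(X)=\sup\{|S|:\Tor_p(X)(S)\neq0\},\]
where $\sup\varnothing=-\infty$. Let $\reg X=\sup_p(t_p(X)-p)$. Then $\reg X[1]=\reg X-1$, and $\reg X\leq\max(\reg X',\reg X'')$ for an exact triangle $X'\to X\to X''\to$.

A module $M$ is generated in degrees $\leq g$ exactly when $t_0(M)\leq g$. In particular, $t_0(M)<0$ forces $M=0$. Restricting to the sets whose weights lie in a given interval commutes with $\Tor_p$.

\begin{lemma}\label{lem:standard}
If $W$ is concentrated in degree $m$, then $\reg(A_d\otimes W)\leq m$, and $\Tor_p(A_n\otimes W)=0$ for $p>0$.
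\end{lemma}

\begin{proof}
The complex $\cK(A_d\otimes W)(S)$ is a direct sum over the $m$-element subsets $S'\subset S$. The summand for $S'$ is the tensor product of $W(S')$ with one complex for each $s\in S\setminus S'$. That complex is $k\xrightarrow{1}k$ if $w(s)\leq d$, and $k[1]$ otherwise.
\end{proof}

Thus on modules the $\Tor_p$ are the left derived functors of $\Tor_0$. Singling out one direction of the cube gives
\begin{equation}\label{eq:cone}
\Tor_p(\partial_jX)(S)=\Tor_p(X)(S\sqcup[1]_j).
\end{equation}
Hence there is a long exact sequence, natural in $X$,
\begin{equation}\label{eq:les}
\Tor_{p+1}(X)(S\sqcup[1]_j)\to\Tor_p(X)(S)\xrightarrow{\iota_j}\Tor_p(\Sh_jX)(S)\to\Tor_p(X)(S\sqcup[1]_j).
\end{equation}

\subsection{Comparison with $\bfA$-modules}
For $k=\C$, the equivalence of \cite[Theorem 6.5]{Yu} takes $P_S$ to $\bfA\otimes\bigotimes_{s\in S}\bfV_{n-w(s)+1}$. Adjoining an element of weight $d+1$ corresponds to multiplying by $\bfV_{n-d}$. So $\Gamma_d$ is the $\frakp_d$-power torsion functor, written $\Gamma_{\leq d}$ in \cite{Yu}. Likewise $\Tor_0(M)=M/\frakp_0M$, so that $\Tor_p(M)=\Tor_p^{\bfA}(M,\C)$, and $A_d\otimes W$ has its usual meaning.

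\section{Regularity}\label{sec:reg}

\subsection{The bound from a presentation}

\begin{lemma}\label{lem:derivative}
For every complex $X$ we have $t_p(\Sh_jX)\leq t_p(X)$ and $t_p(\partial_{j,N}X)\leq t_p(X)-1$. If $K$ and $Q$ are the kernel and cokernel of $\iota_j^N$ on a module $M$, then
\[t_0(Q)\leq t_0(M)-1,\qquad t_1(Q)\leq t_1(M)-1,\qquad t_p(K)\leq\max(t_{p+2}(Q),\,t_{p+1}(M)-1).\]
\end{lemma}

\begin{proof}
For $N=1$, the first assertion follows from \eqref{eq:cone} and \eqref{eq:les}. In general, $\partial_{j,N}X$ is an iterated extension of the $\partial_j\Sh_j^aX$ with $0\leq a<N$. The triangle $K[1]\to\partial_{j,N}M\to Q\to$ gives an exact sequence
\[\Tor_{p+1}(Q)\to\Tor_{p-1}(K)\to\Tor_p(\partial_{j,N}M)\to\Tor_p(Q)\to\Tor_{p-2}(K),\]
and the remaining inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(1)]
We use induction on $n$, and for fixed $n$ on $g$. For $n=0$ the only weighted set is empty, and the claim is trivial. Let $n\geq1$ and put $c=g+r-1$.

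Let $K$ and $Q$ be the kernel and cokernel of $\iota_1\colon M\to\Sh_1M$. By Lemma~\ref{lem:derivative}, $Q$ has type $(g-1,r-1)$. So $\reg Q\leq c-2$, by induction if $g>0$ and because $Q=0$ if $g=0$. The same lemma then gives $t_0(K)\leq c$. Since $\iota_1$ kills $K$, we see from \eqref{eq:bounded} with $d=0$ that $K$ vanishes in degrees $>c$. Hence $\reg K\leq c$, by inspection of the Koszul complex, and therefore
\[\reg\partial_1M\leq\max(\reg K-1,\reg Q)\leq c-1.\]

Now let $|S|>c+p$. If $S$ has an element of weight $1$, then $\Tor_p(M)(S)=0$ by \eqref{eq:cone}. Otherwise $\Tor_p(M)(S)=\Tor_p(M')(S)$, where $M'$ is the restriction of $M$ to sets with weights in $\{2,\ldots,n\}$. This is an $\FI(n-1)$-module of type $(g,r)$, so the group vanishes by induction on $n$.
\end{proof}

Applying this bound to $M$ and $Q$ in Lemma~\ref{lem:derivative} gives the following.

\begin{corollary}\label{cor:kernel}
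If $M$ has type $(g,r)$, then for all $j$ and $N$ the cokernel of $\iota_j^N$ has type $(g-1,r-1)$, and the kernel has regularity at most $g+r-1$.
\end{corollary}

\subsection{Shifts of torsion complexes}

\begin{lemma}\label{lem:drop}
Let $X$ be a complex with $\reg X\leq\rho$. If $\Sh_j^NX$ is acyclic for some $N\geq1$, then $\reg\Sh_jX\leq\rho-1$.
\end{lemma}

\begin{proof}
For a complex $Y$ with $\reg Y\leq\rho$, put $\tau(Y)(S)=\Tor_{|S|-\rho}(Y)(S)$. We must show that $\tau(\Sh_jX)=0$. For $p=|S|-\rho$ the last term of \eqref{eq:les} vanishes, which leaves a natural exact sequence
\[\tau(Y)(S\sqcup[1]_j)\xrightarrow{\ \delta_Y\ }\tau(Y)(S)\xrightarrow{\tau(\iota_j)}\tau(\Sh_jY)(S)\to0.\]
Naturality with respect to $\iota_j\colon Y\to\Sh_jY$ gives $\delta_{\Sh_jY}\circ\tau(\iota_j)=\tau(\iota_j)\circ\delta_Y=0$. As $\tau(\iota_j)$ is surjective on every weighted set, $\delta_{\Sh_jY}=0$. The exact sequence for $\Sh_jY$ then shows that $\tau(\Sh_jY)\cong\tau(\Sh_j^2Y)$. Taking $Y=X,\Sh_jX,\ldots$ in turn, we get $\tau(\Sh_jX)\cong\tau(\Sh_j^NX)=0$.
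\end{proof}

\begin{corollary}\label{cor:drop}
If $X$ has $d$-bounded cohomology and $U=U_{>d}$, then $\reg\Sh_UX\leq\reg X-|U|$. In particular, a $d$-bounded module $M$ has $M(S)=0$ whenever $|S_{>d}|>\reg M$. The regularity of a $0$-bounded module is its top degree.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:drop} once for each element of $U$. The second claim follows because a module of negative regularity is zero. It gives one inequality in the third claim, and the other is clear from the Koszul complex.
\end{proof}

\section{Local cohomology}\label{sec:lc}

In this section $0\leq d<n$.

\subsection{A shift theorem}

\begin{lemma}\label{lem:formal}
Let $X$ be a complex.
\begin{enumerate}
\item If $X$ has $d$-bounded cohomology, then $\RG_dX\to X$ is an isomorphism.
\item The functor $\RG_d$ commutes with each $\Sh_j$, compatibly with $\iota_j$.
\item If $\RG_d(\partial_{d+1}X)=0$, then $\RG_dX=0$.
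\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $X$ is a module, vanishing when $|S_{>d}|>m$. For an injective $k$-module $E$, the module $T\mapsto\operatorname{Map}(\Hom(T,S),E)$ is injective, and it vanishes when $|T_{>d}|>|S_{>d}|$. So $X$ has a resolution by products of such modules with $|S_{>d}|\leq m$. These products are $d$-torsion.

(2) The functor $\Sh_j$ is exact and commutes with $\Gamma_d$. It preserves injectives, because it has the exact left adjoint that takes $M$ to $S\mapsto\bigoplus_{s\in S,\,w(s)\geq j}M(S\setminus s)$.

(3) By (2), $\iota_{d+1}$ is injective on the cohomology of $\RG_dX$. This cohomology is $d$-torsion, so it is zero.
\end{proof}

\begin{proposition}\label{prop:shift}
If $M$ has type $(g,r)$ and $N\geq g+r$, then $\RG_d(\Sh_{d+1}^NM)=0$.
\end{proposition}

\begin{proof}
We use induction on $g$, noting that $M=0$ if $g<0$. Let $K$ and $Q$ be the kernel and cokernel of $\iota_{d+1}$. By Corollary~\ref{cor:kernel}, $K$ is generated in degrees $\leq g+r-1$, so $\Sh_{d+1}^NK=0$ by \eqref{eq:bounded}. Thus $\partial_{d+1}\Sh^N_{d+1}M$ is quasi-isomorphic to $\Sh^N_{d+1}Q$, which $\RG_d$ kills by induction. Now apply Lemma~\ref{lem:formal}(3).
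\end{proof}

\begin{lemma}\label{lem:acyclic}
For a module $M$ with $t_0(M)<\infty$, the following are equivalent:
\begin{enumerate}
\item $\Tor_1(M)=0$;
\item $\RG_eM=0$ for all $0\leq e<n$;
\item $\RG_{n-1}M=0$;
\item $\Tor_p(M)=0$ for all $p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t_0(M)$. Let $K_j$ and $Q_j$ be the kernel and cokernel of $\iota_j$.

Assume (1). By Lemma~\ref{lem:derivative}, each $Q_j$ satisfies (1), and hence all four conditions. The same lemma then gives $K_j=0$. So $\partial_jM\simeq Q_j$, and (2) follows from Lemma~\ref{lem:formal}(3).

Assume (3). Then $K_j\subset\Gamma_{n-1}M=0$, and $Q_j\simeq\partial_jM$ satisfies (3) by Lemma~\ref{lem:formal}(2). So each $Q_j$ satisfies (4), and by \eqref{eq:cone} so does $M$. The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1) are trivial.
\end{proof}

\subsection{Proof of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(2)--(4)]
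Fix $N\geq g+r$ and define
\[Q^0=M,\qquad J^i=\Sh_{d+1}^NQ^i,\qquad Q^{i+1}=\coker(\iota_{d+1}^N\colon Q^i\to J^i).\]
By Corollary~\ref{cor:kernel}, $Q^i$ has type $(g-i,r-i)$. In particular, it is zero for $i>g$. Proposition~\ref{prop:shift} gives $\RG_dJ^i=0$, so the kernel of $Q^i\to J^i$ is all of $\Gamma_dQ^i$. This kernel has regularity at most $g+r-1-2i$ by Corollary~\ref{cor:kernel}. It is therefore $d$-bounded by \eqref{eq:bounded}, and has no higher local cohomology by Lemma~\ref{lem:formal}(1).

For $q\geq1$ we obtain $H^q_d(Q^i)=H^q_d(Q^i/\Gamma_dQ^i)=H^{q-1}_d(Q^{i+1})$. Consequently
\begin{equation}\label{eq:formula}
H^i_d(M)\cong\ker(Q^i\to J^i),
\end{equation}
which proves (2).

If $d=n-1$, then $\Tor_1(J^0)=0$ by Lemma~\ref{lem:acyclic}, so $\Tor_1(Q^1)$ embeds in $\Tor_0(M/\Gamma_dM)$. Thus $Q^1$ has type $(g-1,g)$, and (3) follows by applying (2) to $H^{i-1}_d(Q^1)$.

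In the setting of (4), formula \eqref{eq:formula} shows that every value of $H^i_d(M)$ is a finitely generated $k$-module. By (2), $H^i_d(M)$ is generated in bounded degree, so it is finitely generated.
\end{proof}

\begin{remark}\label{rmk:small r}
Suppose only that $t_0(M)<\infty$ and $t_1(M)\leq r$. Let $M'\subset M$ be generated by the degrees $<r$. Then $\Tor_0(M')\to\Tor_0(M)$ is injective, so $t_1(M/M')\leq r$. As $M/M'$ vanishes in degrees $<r$, this forces $\Tor_1(M/M')=0$. By Lemma~\ref{lem:acyclic}, $M'$ has the same local cohomology and higher Koszul homology as $M$, and it has type $(r-1,r)$. For $n=1$, compare \cite[Theorem A]{Ba}.
\end{remark}

\section{Structure of the derived category}\label{sec:derived}

In this section $k$ is noetherian, and $\Db$ denotes the category of bounded complexes with finitely generated cohomology inside the derived category of all modules. By Theorem~\ref{thm:bounds}, its objects have regularity $<\infty$, and it is preserved by each $\RG_e$.

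\subsection{Regularity of derived torsion}
For $0\leq e<n$ and $X\in\Db$, let $\gamma_e(X)$ be the least $\gamma\geq-1$ such that every cohomology module of $X$ has a submodule generated in degrees $\leq\gamma$ with $e$-torsion quotient. If $\gamma_e(X)=-1$, then $\RG_eX=X$ by Lemma~\ref{lem:formal}(1).

\begin{lemma}\label{lem:gamma}
If $j\leq e+1$, then $\gamma_e(\partial_{j,N}X)\leq\max(\gamma_e(X)-1,-1)$.
\end{lemma}

\begin{proof}
The module $H^i(\partial_{j,N}X)$ contains the cokernel of $\iota_j^N$ on $H^i(X)$. The quotient is the kernel of $\iota^N_j$ on $H^{i+1}(X)$, which is $e$-torsion. The functor $\coker\iota_j^N$ is right exact, preserves $e$-torsion modules, and lowers $t_0$ by Lemma~\ref{lem:derivative}.
\end{proof}

\begin{proposition}\label{prop:reg torsion}
For $X\in\Db$, we have $\reg\RG_eX\leq\reg X$.
\end{proposition}

\begin{proof}
We use induction on $\gamma_e(X)$, the case $\gamma_e(X)=-1$ being clear. By Proposition~\ref{prop:shift}, we can choose $N$ with $\RG_e\Sh_{e+1}^NX=0$. Put $X'=(\partial_{e+1,N}X)[-1]$. Then $\RG_eX'\cong\RG_eX$. Moreover $\reg X'\leq\reg X$ by Lemma~\ref{lem:derivative}, and $\gamma_e(X')<\gamma_e(X)$ by Lemma~\ref{lem:gamma}.
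\end{proof}

\subsection{Proof of the structure theorem}
Let $\cE_\rho$ be the class of iterated extensions in Theorem~\ref{thm:structure}. We use the partial Koszul complex
\[\cK^d(X)(S)=\cK(\Sh_{S_{>d}}X)(S_{\leq d}),\]
which is the total complex of the cube of the $X(S')$ with $S_{>d}\subset S'\subset S$.

\begin{lemma}\label{lem:peel}
Let $Y\in\Db$ have $d$-torsion cohomology. Suppose that
\begin{enumerate}
\item[(a)] $H_p(\cK^d(Y)(S))=0$ whenever $|S|>\rho+p$, and
\item[(b)] $\cK^d(Y)(S)$ is acyclic for $|S|\gg0$.
\end{enumerate}
Then $Y\in\cE_\rho$.
\end{lemma}

\begin{proof}
The values of $Y$ on the sets with $|S_{>d}|\geq a$ form a subcomplex, which is acyclic for $a\gg0$. The cubes defining $\cK^d$ keep $S_{>d}$ fixed, so the graded pieces of this filtration again satisfy the hypotheses. We may therefore assume that $\iota_{d+1}$ is zero on every term of $Y$; for $d=n$ this is no condition. Equivalently, a morphism whose image misses an element of weight $>d$ acts by zero.

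We now use induction on the number of degrees $|S|$ in which $\cK^d(Y)$ has homology. If $Y$ is acyclic, there is nothing to prove. Otherwise, let $m$ be least such that the degree $m$ part $Y_m$ is not acyclic. For $|S|\leq m$, the map $Y(S)\to\cK^d(Y)(S)$ is a quasi-isomorphism. By (a), $H_p(Y_m)\neq0$ implies $m\leq\rho+p$. Hence $A_d\otimes Y_m\in\cE_\rho$, as it is an iterated extension of the objects $(A_d\otimes H_p(Y_m))[p]$.

By our assumption on the terms of $Y$, inclusions of subsets define a map of complexes $A_d\otimes Y_m\to Y$. As in Lemma~\ref{lem:standard}, $\cK^d(A_d\otimes Y_m)(S)$ is acyclic for $|S|\neq m$, and it is $Y(S)$ for $|S|=m$. So passing to the cone removes the homology of $\cK^d(Y)$ in degree $m$ and leaves the other degrees unchanged. The cone lies in $\cE_\rho$ by induction, and hence so does $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
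Objects of $\cE_\rho$ have regularity at most $\rho$ by Lemma~\ref{lem:standard}. Conversely, we show by induction on $d\leq n$ that $X\in\cE_\rho$ whenever $\reg X\leq\rho$ and $X$ has $d$-torsion cohomology.

If $d=0$, put $Y=X$. If $d>0$, let $Y$ be the cone of $\RG_{d-1}X\to X$. In that case $\RG_{d-1}X\in\cE_\rho$ by Proposition~\ref{prop:reg torsion} and induction, and $\RG_{d-1}Y=0$ by Lemma~\ref{lem:formal}(1). In both cases $\reg Y\leq\rho$ and $Y$ has $d$-bounded cohomology. It remains to check the two conditions of Lemma~\ref{lem:peel}. Write $T=S_{\leq d}$ and $U=S_{>d}$.

Corollary~\ref{cor:drop} gives $\reg\Sh_UY\leq\rho-|U|$, which is (a).

For (b), note that $\cK^d(Y)(S)$ is acyclic for $|U|\gg0$, so we only need to bound $|T|$, and we may assume $d>0$. Let $\partial_T$ be the composite of the $\partial_{w(t)}$ for $t\in T$. Then $\cK^d(Y)(S)=(\partial_TY)(U)$. If $|T|>\gamma_{d-1}(Y)$, then $\gamma_{d-1}(\partial_TY)=-1$ by Lemma~\ref{lem:gamma}. Lemma~\ref{lem:formal} now gives
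\[\partial_TY\cong\RG_{d-1}\partial_TY\cong\partial_T\RG_{d-1}Y=0.\qedhere\]
\end{proof}

\section{Injective modules}\label{sec:inj}

In this section $k$ is a field, of characteristic zero until \S\ref{subsec:pieces}. A simple module is an irreducible representation of some $\Aut(S)$, extended by zero to the sets not isomorphic to $S$.

\subsection{Injective resolutions}
Let $I_S(T)$ be the space of functions $\Hom(T,S)\to k$. Then $\Hom(M,I_S)=M(S)^*$, so $I_S$ is injective, and it has finite length. Let $L_S\subset I_S$ consist of the functions supported on isomorphisms. It is the regular representation of $\Aut(S)$, extended by zero.

For $R\subset S$, form $S^R$ by lowering the weight of each element of $R$ by one, and deleting the elements that reach weight zero.

\begin{lemma}\label{lem:cube}
The module $L_S$ has an $\Aut(S)$-equivariant injective resolution with $q$th term $\bigoplus_{|R|=q}I_{S^R}$. A finite length module concentrated in degree $m$ has a resolution of length $\leq m$ by finite length injectives.
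\end{lemma}

\begin{proof}
Take the total complex of the cube $R\mapsto I_{S^R}$, whose maps restrict functions. Its value on $T$ is a direct sum over the morphisms $f\colon T\to S$. Let $R(f)$ be the set of $s\in S$ that are not the image of an element of weight $w(s)$. Then $f$ factors through $S^R$ exactly when $R\subset R(f)$. So the summand for $f$ is acyclic unless $R(f)=\varnothing$, that is, unless $f$ is an isomorphism. This proves the first claim. Applying idempotents of $k[\Aut(S)]$ gives the second claim for simple modules, and the horseshoe lemma gives it in general.
\end{proof}

\begin{lemma}\label{lem:adjoint}
For $0\leq d\leq n$, there is an exact endofunctor $\Psi_d$ of the module category that preserves injectives, and such that $\Psi_dW=A_d\otimes W$ for $W$ concentrated in one degree.
\end{lemma}

\begin{proof}
Let $\Psi_0$ be the identity. For $d\geq1$, define
\[(\Phi_dM)(S)=\varinjlim_N M(S\sqcup[N]_d)_{\mathfrak{S}_N}.\]
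This functor commutes with colimits, and it is exact because $k$ has characteristic zero. It therefore has a right adjoint $(\Psi_dM)(T)=\Hom(\Phi_dP_T,M)$, which preserves injectives.

An $\mathfrak{S}_N$-orbit of morphisms $T\to S\sqcup[N]_d$ is determined by the preimage $T'$ of $S$, which must contain $T_{>d}$, together with the morphism $T'\to S$. Hence
\[\Phi_dP_T=\bigoplus_{T_{>d}\subset T'\subset T}P_{T'},\qquad(\Psi_dM)(T)=\bigoplus_{T_{>d}\subset T'\subset T}M(T').\]
In particular, $\Psi_d$ is exact. For $f\colon T\to S$ and $x\in(\Psi_dM)(T)$, the component of $f_*x$ at $S'$ is the image of the component of $x$ at $f^{-1}(S')$. If $M$ is concentrated in one degree, this image is zero unless $S'\subset f(T)$, and we recover $A_d\otimes M$.
\end{proof}

If $I$ has finite length, then $\Psi_dI$ has a finite filtration with quotients $A_d\otimes L$, with $L$ simple. So it is finitely generated and $d$-torsion. For $d\geq1$ we also have $\Gamma_{d-1}\Psi_dI=0$, since $\iota_d$ is injective on $A_d\otimes L$.

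\begin{proof}[Proof of Theorem~\ref{thm:inj}(1)]
Let $\rho=\reg M$. Call a bounded complex \emph{good} if it vanishes in cohomological degrees $>\rho$ and its terms are finite sums of modules $\Psi_dI$, with $I$ a finite length injective. By the last two lemmas, each generator $(A_d\otimes W)[p]$ of $\cE_\rho$ is isomorphic to a good complex. Morphisms between bounded complexes of injectives are represented by chain maps, so an extension of good complexes is isomorphic to a good complex.

By Theorem~\ref{thm:structure}, $M$ is therefore isomorphic to a good complex $I^\bullet$. This complex is bounded and exact in negative degrees, so the image $B$ of $I^{-1}\to I^0$ is injective and splits off. Then $0\to M\to I^0/B\to I^1\to\cdots\to I^\rho\to0$ is the desired resolution.
\end{proof}

\subsection{Indecomposable injectives}

\begin{lemma}\label{lem:uniform}
Let $L$ and $L'$ be simple. Any two nonzero submodules of $A_d\otimes L$ have nonzero intersection. If $A_d\otimes L$ and $A_e\otimes L'$ have isomorphic nonzero submodules, then $d=e$ and $L\cong L'$.
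\end{lemma}

\begin{proof}
A nonzero submodule of $A_d\otimes L$ is $d$-torsion, and is not $(d-1)$-torsion if $d\geq1$. So it determines $d$. Since $A_0\otimes L=L$, we may assume $d=e\geq1$.

We use difference operators as in \cite{CE}. Given a weighted set $S$, let $T=S_{\leq d}$ and let $T^*=\{t^*:t\in T\}$ be a second copy of $T$. For a module $M$, let
\[\varepsilon\colon M(S\sqcup[a]_d)\to M(S\sqcup T^*\sqcup[a]_d)\]
be the map induced by inclusion, followed by $\prod_{t\in T}(1-(t\ t^*))$. Let $\Theta_S(M)$ be the direct limit over $a$ of the images of $\varepsilon$. This is a representation of $\Aut(S)$, and $\Theta_S$ preserves inclusions.

Let $L$ be supported at $S_0$. On $A_d\otimes L$, the map $\varepsilon$ kills the summand $L(S')$ unless $T\subset S'$, that is, unless $S\subset S'$. So $\Theta_S(A_d\otimes L)=0$ unless $S$ is isomorphic to a subset of $S_0$. For $S=S_0$ only the summand $S'=S_0$ survives, and $\varepsilon$ is injective on it. Thus $\Theta_{S_0}(A_d\otimes L)=L(S_0)$.

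Let $M\subset A_d\otimes L$ be nonzero. Some element of $M$ has a nonzero component at a subset $S'\cong S_0$. Raising all weights outside $S'$ to $d$ does not change that component. Hence $\Theta_{S_0}(M)\neq0$, and so $\Theta_{S_0}(M)=L(S_0)$ by irreducibility. It follows that any two nonzero submodules share a nonzero element.

Finally, if $M$ also embeds in $A_d\otimes L'$, with $L'$ supported at $S_0'$, then each of $S_0$ and $S_0'$ is isomorphic to a subset of the other. So $S_0\cong S_0'$, and $L(S_0)=\Theta_{S_0}(M)\cong L'(S_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}(2)]
By Lemma~\ref{lem:uniform}, the $E_{d,\ulam}$ are indecomposable and pairwise non-isomorphic. Let $E$ be any indecomposable injective, and let $M\subset E$ be nonzero and finitely generated. By the proof of part (1), $M$ embeds in a module with a finite filtration by modules $A_d\otimes L_{\ulam}$. Intersecting $M$ with the first step that meets it gives a nonzero submodule $M'$ that embeds in one of them. Both $E$ and $E_{d,\ulam}$ are then injective envelopes of $M'$.
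\end{proof}

\subsection{The graded pieces}\label{subsec:pieces}
The next result extends \cite[Theorem 1.2]{Yu}. For $n=1$, its first part follows from Djament \cite{Dj}.

\begin{proposition}\label{prop:pieces}
Let $k$ be any field, let $1\leq d\leq n$, and let $M$ be a finitely generated $d$-torsion module. The image of $M$ in $\Mod_{\leq d}/\Mod_{\leq d-1}$ has finite length. In characteristic zero, it has injective dimension at most $\reg M$.
\end{proposition}

\begin{proof}
Since $M$ is noetherian, we must show that a chain of submodules $M_1\supset M_2\supset\cdots$ stabilizes modulo $\Mod_{\leq d-1}$. Up to isomorphism, only finitely many $U=U_{>d}$ have $\Sh_UM\neq0$. It is enough to treat the restrictions of these shifts to $\FI(d)$, so we may assume $d=n$.

We use induction on $t_0(M)$. Modulo $\Mod_{\leq n-1}$ the functors $\ker\iota_j$ vanish, so the functors $\coker\iota_j$ are exact. They lower $t_0$. After discarding finitely many terms of the chain, we may therefore assume that every $\iota_j$ has $(n-1)$-torsion kernel and cokernel on every $G_a=M_1/M_a$.

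Fix $a$. There is an $m$ such that these kernels and cokernels vanish on \emph{large} sets, meaning those with at least $m$ elements of weight $n$. Inclusions of large sets induce isomorphisms on $G_a$, so $G_a$ has the same dimension $\nu_a$ on all large sets. Moreover, any two morphisms $S\to T$ of large sets induce the same map. To see this, we may shrink $S$ to its elements of weight $n$, and enlarge $T$ to have at least $m+2$ such elements. The two morphisms then differ by a product of transpositions, each of which fixes a large subset of $T$ pointwise and so acts trivially.

If $T$ has enough elements of weight $n$, every morphism to $T$ from a set $S$ carrying a generator extends to $S\sqcup[m]_n$. So each generator has a single image in $G_a(T)$, and $\nu_a$ is at most the number of generators of $M_1$. The nondecreasing sequence $\nu_a$ therefore stabilizes, and from then on $M_a/M_{a+1}$ is $(n-1)$-torsion.

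Now let $k$ have characteristic zero. Each $E_{e,\ulam}$ is a summand of some $\Psi_eI$, so it is $e$-torsion and has no $(e-1)$-torsion. The minimal injective resolution of $M$ thus involves only $e\leq d$. In the quotient category the summands with $e<d$ vanish, and those with $e=d$ remain injective \cite[Chapter III]{Gab}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:inj}(1) fails in characteristic $p>0$. Evaluation at $S$ takes injectives to injective $k[\Aut(S)]$-modules, since $\Aut(S)$ acts freely on each $\Hom(S,T)$. So the trivial representation placed at $[p]_1$ has infinite injective dimension.
\end{remark}

\section{Optimality}\label{sec:opt}

In this section $k$ is a field of characteristic zero, and $k=\C$ in \S\ref{subsec:FI}. The upper bounds in the first two cases of Theorem~\ref{thm:optimal} come from Theorem~\ref{thm:bounds}, so for those cases we only need examples.

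\subsection{Changing the weights}\label{subsec:pullback}
Let $\theta\colon\FI(n)\to\FI(n')$ be a functor with $\theta(S\sqcup[1]_{d+1})=\theta(S)\sqcup[1]_{d'+1}$, naturally and compatibly with inclusions. Pullback along $\theta$ is exact and carries $\iota_{d'+1}^N$ to $\iota_{d+1}^N$. If $M$ and $\theta^*M$ are finitely generated, then \eqref{eq:formula} with $N\gg0$ gives
\begin{equation}\label{eq:pullback}
H^i_d(\theta^*M)\cong\theta^*H^i_{d'}(M).
\end{equation}

An order-preserving surjection $\pi\colon\{0,\ldots,n\}\to\{0,\ldots,n'\}$ with $\pi(d+1)=d'+1$ defines such a functor: apply $\pi$ to the weights, and delete the elements of new weight zero. Here $\Tor_p(\theta^*M)(S)$ equals $\Tor_p(M)(\theta S)$ if no element of $S$ is deleted, and is zero otherwise. So $\theta^*$ preserves every $t_p$. We make three choices of $\pi$.
\begin{itemize}
\item The choice $\pi(j)=\min(j,1)$ reduces the case $i=0$ to $n=1$.
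\item If $d\leq n-2$, take $\pi(j)=0,1,2$ for $j\leq d$, $j=d+1$, $j\geq d+2$, respectively. This reduces us to $(n,d)=(2,0)$.
\item If $d=n-1\geq1$, take $\pi(j)=1$ for $0<j<n$ and $\pi(n)=2$. This reduces us to $(n,d)=(2,1)$.
\end{itemize}

Let $F_a(S)$ have as basis the $a$-element subsets of $S$. Then $F_a$ is a module of the form $A_n\otimes W$, with $W$ in degree $a$. For $a<b$, let $\varphi\colon F_b\to F_a$ send a subset to the sum of its $a$-element subsets, and let $G_{a,b}$ be the cokernel. By Gottlieb's theorem \cite{Go}, $\varphi$ is surjective in degrees $\geq a+b$. Comparing dimensions, it is bijective in degree $a+b$ and not surjective in degree $a+b-1$.

Thus $G_{g,r}$ has finite length, type $(g,r)$ and regularity $g+r-1$. This is the example of Church--Ellenberg \cite{CE}. It settles the case $i=0$ and the last sentence of Theorem~\ref{thm:optimal}.

\subsection{The case $(n,d)=(2,0)$}\label{subsec:example}
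Put $a=g-i$ and $b=r-i$. Let $F(S)$ be spanned by the symbols $y_1\wedge\cdots\wedge y_i\otimes C$. Here the $y_l$ are distinct elements of weight $1$, the symbol is alternating in them, and $C$ is an $a$-element subset of $S$ avoiding them. A morphism kills a symbol if it raises the weight of some $y_l$, and acts in the evident way otherwise. Then $F=A_2\otimes W$ with $W$ in degree $g$. Consider the elements
\begin{gather}
y_1\wedge\cdots\wedge y_i\otimes\varphi(B),\label{eq:R1}\\
\sum_{l=0}^i(-1)^l\,y_0\wedge\cdots\wedge\widehat{y_l}\wedge\cdots\wedge y_i\otimes\varphi(B'\cup\{y_l\}),\label{eq:R2}
\end{gather}
where the $y_l$ are distinct of weight $1$, and $B$ and $B'$ consist of $b$ and $b-1$ elements of weight $2$. Raising the weight of one $y_l$ turns \eqref{eq:R2} into $\pm$\eqref{eq:R1}, and raising two of them kills it. So these elements span a submodule, which is generated in degree $r$. The quotient $M$ of $F$ by this submodule has type $(g,r)$.

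\begin{proposition}\label{prop:example}
For $U=[a+b-1]_2$ we have $H^i_0(M)(U)\neq0$. Hence $\reg H^i_0(M)=g+r-1-2i$.
\end{proposition}

\begin{proof}
Define an $\FI$-module by $M_U(T)=M(U\sqcup T)$, with $T$ given weight $1$. By \eqref{eq:pullback}, $H^i_0(M)(U)=H^i_0(M_U)(\varnothing)$.

Let $\Lambda^q$ be the $\FI$-module $T\mapsto\bigwedge^qk^T$, with the simplicial boundary maps $\beta\colon\Lambda^{q+1}\to\Lambda^q$. Put $\Omega_q=\Lambda^q/\beta\Lambda^{q+1}$. Then $\Omega_0$ is $k$ in degree zero, and for $q\geq1$ the sequence $0\to\Omega_q\to\Lambda^{q-1}\to\Omega_{q-1}\to0$ is exact. Lemmas~\ref{lem:standard} and~\ref{lem:acyclic} give $\RG_0\Lambda^q=0$, so $H^i_0(\Omega_i)=\Omega_0$. The vector space $D=G_{a,b}(U)$ is nonzero. It therefore suffices to show that $\Omega_i\otimes D$ is a direct summand of $M_U$.

Define $M_U\to\Omega_i\otimes D$ by sending $\omega\otimes C$ to $[\omega]\otimes[C]$ if $C\subset U$, and to zero otherwise. This kills \eqref{eq:R1}. It also kills \eqref{eq:R2}, because the part of $\varphi(B'\cup\{y_l\})$ supported in $U$ is independent of $l$.

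In the other direction, send $[\omega]\otimes[C]$ to $\omega\otimes C$. The relations of $D$ are respected by \eqref{eq:R1}. We must also check that $\beta(y_0\wedge\cdots\wedge y_i)\otimes C=0$ in $M$ for $C\subset U$. Since $\varphi$ is surjective on a set $U\sqcup\{y\}$ of size $a+b$, we can write
\[C=\sum_{B\subset U}c_B\,\varphi(B)+\sum_{B'\subset U}c_{B'}\,\varphi(B'\cup\{y\}).\]
Use this identity with $y=y_l$ in the $l$th term of $\beta(y_0\wedge\cdots\wedge y_i)\otimes C$. The result is a combination of elements \eqref{eq:R1} and \eqref{eq:R2}, as required. The second map is a section of the first. The last assertion follows from Corollary~\ref{cor:drop} and Theorem~\ref{thm:bounds}.
\end{proof}

\subsection{The case $(n,d)=(2,1)$}
Let $i\geq1$ and $a=g-i$. Let $\overline{F}_a$ be the quotient of $F_a$ that agrees with $F_a$ on sets with no element of weight $2$, and vanishes on all others. It is $1$-bounded, and has the form $A_1\otimes W$ with $W$ in degree $a$. Using $\varphi$ and the quotient map, define $M_1$ by the exact sequence
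\[0\to M_1\to\overline{F}_{a+1}\oplus F_a\to\overline{F}_a\to0.\]
Lemma~\ref{lem:standard} gives $\reg M_1\leq a+1$. Since $\RG_1F_a=0$, we have $H^1_1(M_1)=\coker(\overline{F}_{a+1}\to\overline{F}_a)$. This module has top degree $2a$, and so has regularity $2a$.

Given $M_q$ with $\reg M_q\leq a+q$, let $M_{q+1}$ be the kernel of a surjection onto $M_q$ from a finite sum of modules $P_S$ with $|S|\leq a+q$. Then $\reg M_{q+1}\leq a+q+1$ and $H^{q+1}_1(M_{q+1})=H^q_1(M_q)$. So $M_i$ has regularity at most $g$, hence has type $(g,r)$ for every $r>g$, and $\reg H^i_1(M_i)=2g-2i$.

\subsection{The case $n=1$}\label{subsec:FI}
For a finite-dimensional vector space $V$, put $M\{V\}=\bigoplus_mM([m]_1)\otimes_{\mathfrak{S}_m}V^{\otimes m}$. This is an exact functor to $\GL(V)$-equivariant graded $\Sym(V)$-modules, and it commutes with Koszul homology. Write $\bfS_\mu$ for the Schur functor of a partition $\mu$.

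\begin{lemma}\label{lem:rows}
Let $M$ be a finitely generated $\FI$-module, and suppose that the Specht module of $\mu$ occurs in $H^i_0(M)$. Then $t_{e-i}(M)\geq|\mu|-\mu_{e+1}+e$ for every $e\geq i$.
\end{lemma}

\begin{proof}
Take the modules $J^q$ of \S\ref{sec:lc}. By \eqref{eq:formula}, the complex $Z=(M\to J^0\to J^1\to\cdots)$, with $M$ in degree zero, has cohomology $H^*_0(M)$. This cohomology has finite length. By Lemma~\ref{lem:acyclic}, each $J^q\{V\}$ is free.

Let $V=V'\oplus V''$ with $\dim V'=e$ and $\dim V''\gg0$. Let $\fraka\subset\Sym(V)$ be the ideal generated by $V'$. The ordinary local cohomology $H^*_\fraka$ of a free module lies in degree $e$, so $H^{i-1}_\fraka(J^\bullet\{V\})=0$. The triangle $Z\to M\to J^\bullet\to$ therefore gives an injection
\[H^i_0(M)\{V\}=H^i_\fraka(Z\{V\})\hookrightarrow H^i_\fraka(M\{V\}).\]
Compute the target from the equivariant minimal free resolution of $M\{V\}$. As a representation of $\GL(V')\times\GL(V'')$, it is a subquotient of
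\[\Sym(V'^*)\otimes\det(V'^*)\otimes\Sym(V'')\otimes\Tor_{e-i}(M)\{V\}.\]

Let $\mu'$ consist of the first $e$ rows of $\mu$, and $\mu''$ of the remaining rows. Then $\bfS_{\mu'}V'\otimes\bfS_{\mu''}V''$ occurs in $\bfS_\mu V$, and hence in the last display. So $\Tor_{e-i}(M)\{V\}$ contains some $\bfS_{\nu'}V'\otimes\bfS_{\nu''}V''$ such that $|\nu'|\geq|\mu'|+e$ and, by Pieri's rule, $\mu''/\nu''$ is a horizontal strip. The latter condition gives $|\nu''|\geq|\mu''|-\mu_{e+1}$.
\end{proof}

Let $i\geq1$ and put $x=\min(\lfloor g/i\rfloor,\lfloor r/(i+1)\rfloor)-1\geq0$. If $M$ has type $(g,r)$, the lemma with $e=i$ and $e=i+1$ gives
\[g\geq|\mu|-\mu_{i+1}+i\geq i(\mu_{i+1}+1),\qquad r\geq|\mu|-\mu_{i+2}+i+1\geq(i+1)(\mu_{i+1}+1).\]
Thus $\mu_{i+1}\leq x$ and $|\mu|\leq g-i+x$. This is the upper bound in the third case of Theorem~\ref{thm:optimal}.

To attain it, we use the pure resolutions of Eisenbud--Fl{\o}ystad--Weyman \cite[Theorem 3.2]{EFW}, in all large dimensions at once. For each partition $\mu$, they provide a finite length $\FI$-module $G$ such that $\Tor_p(G)$ is the Specht module of
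\[(\mu_1+1,\ldots,\mu_p+1,\mu_{p+2},\mu_{p+3},\ldots)\]
for all $p\geq0$. So $t_p(G)=|\mu|-\mu_{p+1}+p$ and $\reg G=|\mu|$. Put
\[y=\max(0,\,g+x+1-r),\qquad z=g-i(x+1)-y,\qquad\mu=(x+z,\underbrace{x,\ldots,x}_{i},y).\]
We have $y\leq x$ because $g<r$, and $z\geq0$ by the definition of $x$. So $\mu$ is a partition, of size $g-i+x$. The $i$th syzygy $M$ in the minimal resolution of $G$ has $t_0(M)=g$ and $t_1(M)=g+x-y+1\leq r$, and $H^i_0(M)=G$. This completes the proof of Theorem~\ref{thm:optimal}.\qed

\subsection{Injective dimension}

\begin{proof}[Proof of Theorem~\ref{thm:inj}(3)]
Put $c=g+r-1$. The upper bound follows from Theorems~\ref{thm:inj}(1) and~\ref{thm:bounds}(1). For the lower bound we may assume $c\geq1$. Let $M$ be the module of \S\ref{subsec:example} with $i=0$, pulled back to $\FI(n)$ using $\pi(j)=\min(j,2)$. We show that $\Ext^c(L_S,M)\neq0$ for $S=[c]_1$.

By Proposition~\ref{prop:example}, $\Gamma_0M$ is nonzero at $[c]_2$. We claim that it is zero at $U'\sqcup[1]_1$, where $U'=[c-1]_2$. Let $T$ have weight $1$. The map $\varphi\colon F_{r-1}(U')\to F_{g-1}(U')$ is bijective, since $|U'|=(g-1)+(r-1)$; both sides are zero if $g=0$. So the relations \eqref{eq:R2} on $U'\sqcup T$ eliminate exactly the subsets that meet $T$ in one element. Therefore
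\[M(U'\sqcup T)=G_{g,r}(U')\oplus\operatorname{span}\{C:|C\cap T|\geq2\}.\]
Enlarging $T$ induces injective maps, which proves the claim.

Next, let $L$ be a simple module supported at $S'$, with $|S'|\leq c$. We have $\Hom(L_S,I_T)=L_S(T)^*$, which vanishes unless $T\cong S$. So by Lemma~\ref{lem:cube}, $\Ext^q(L_S,L)=0$ unless $q\leq c$ and $S'\cong[c-q]_1\sqcup[q]_2$. For $S'=[c]_2$, the same resolution shows that $\Ext^c(L_S,L_{S'})$ is the regular representation of $\Aut(S')$. Hence $\Ext^c(L_S,L)\neq0$ for every simple $L$ supported at $[c]_2$.

The complex $\RG_0M$ is an iterated extension of objects $L[-i]$, where $L$ is a composition factor of $H^i_0(M)$ and so has degree at most $c-2i$. By the previous paragraph, only factors with $i=0$ contribute to $\mathrm{R}\Hom(L_S,\RG_0M)$. At least one contributes in degree $c$, none does in degree $c+1$, and by the claim none does in degree $c-1$. Thus $\Ext^c(L_S,\RG_0M)\neq0$.

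Finally, the cone $Y$ of $\RG_0M\to M$ has $\RG_0Y=0$. Let $I^\bullet$ be an injective resolution of $Y$. Then $\Gamma_0I^\bullet$ is an acyclic, bounded below complex of injective objects of $\Mod_{\leq0}$, and so it is contractible. Hence $\Hom(L_S,I^\bullet)=\Hom(L_S,\Gamma_0I^\bullet)$ is acyclic, and $\Ext^c(L_S,M)=\Ext^c(L_S,\RG_0M)\neq0$.
\end{proof}

\end{document}
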